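\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{wide,label=\textnormal{\textbf{(\roman*)}},labelindent=0pt,itemsep=.05in}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

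\title[Invariant measures in the whole space: a short proof]
{A short proof of the existence of invariant measures
for dissipative stochastic heat equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashkarian and Tindel recently constructed invariant measures for the
stochastic heat equation on $\R^d$ with a dissipative drift, a bounded
multiplicative coefficient and a noise satisfying the strong Dalang
condition. We give a short, self-contained proof of their theorem,
well-posedness included. The drift is controlled by one comparison lemma,
and all the compactness comes from one convolution operator. The argument
also removes the loss in the weight exponent and the moment condition on
the initial data, and it gives the Feller property on a single space.
\end{abstract}

\maketitle

\section{Introduction}

The Krylov--Bogoliubov method produces an invariant measure for a Markov
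process out of two properties: tightness of its laws, and continuity with
respect to the starting point. For a stochastic PDE on $\R^d$ both are
delicate, because the solutions are unbounded in space and the heat
semigroup is not compact. This paper gives a direct route to both for the
equation
\begin{equation}\label{eq:she}
\partial_t u=\tfrac12\Delta u+f(u)+\sigma(u)\dot W
\quad\text{on }(0,\infty)\times\R^d,\qquad u(0)=u_0 .
\end{equation}
The Gaussian noise $\dot W$ is white in time and homogeneous in space, and
the model for the drift is $f(u)=u-u^3$.

\subsection{Prior results}
Three lines of work bear on our argument.
\begin{enumerate}
\item \emph{Invariant measures for related equations.}
Bounded domains are treated in \cite{DPZ,C}. On $\R^d$, the equation
without drift is studied in \cite{TZ,CE}, and a Ginzburg--Landau equation
with smooth additive noise in \cite{EH}. Assing and Manthey \cite{AM}
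allow a dissipative drift and a multiplicative noise which is nuclear, or
white when $d=1$. For white noise on the line, Shang, Zhai and Zhang
\cite{SZZ} obtain uniqueness and mixing when the drift is strongly
decreasing.

\item \emph{The strong Dalang condition.}
Salins \cite{S} solved \eqref{eq:she} for a one-sided Lipschitz drift,
when the initial condition has moments bounded uniformly in space.
Ashkarian and Tindel \cite{AT} extended this to data of polynomial growth,
for bounded $\sigma$, and proved the existence of invariant measures. Their
proof combines weighted Kolmogorov criteria, a penalized stochastic
convolution, Besov estimates and a Feller property between two different
spaces. We know of no other proof.

\item \emph{Bounds that forget the initial condition.}
A superlinear damping makes solutions ``come down from infinity''. See
\cite{C} for bounded domains, and Moinat and Weber \cite{MW} for local
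bounds obtained from a maximum principle.
\end{enumerate}

\subsection{Our contribution}
We take $\sigma$ bounded and Lipschitz, and $f$ one-sided Lipschitz, of
polynomial growth and dissipative of order $\nu>1$. These hypotheses and
those on the noise are Assumptions~\ref{as:noise} and~\ref{as:coef}, and
they follow from the hypotheses of \cite{AT}. For $\rho>0$, let $C_\rho$
be the Banach space of continuous functions on $\R^d$ which are
$o(|x|^\rho)$ at infinity.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:noise} and~\ref{as:coef} hold, let $\rho>0$, and
let $u_0$ be any $\cF_0$-measurable random variable in $C_\rho$.
\begin{enumerate}
\item Equation \eqref{eq:she} has a unique mild solution $u$ with
continuous paths in $C_\rho$. It is a Markov process, and its transition
semigroup $(\cP_t)$ is Feller on $C_\rho$.
\item The laws $\mu_t$ of $u(t)$, $t\ge0$, form a tight family on
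$C_\rho$. So do the averages $\bar\mu_T=\frac1T\int_0^T\mu_t\,dt$, $T>0$.
\item Every weak limit of $\bar\mu_{T_n}$ with $T_n\to\infty$ is invariant
for $(\cP_t)$. In particular, there is an invariant probability measure on
$C_\rho$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{AT} gives the tightness of the averages and the
invariance of their limits in $C_\rho$, when $u_0\in C_\theta$ with
$\rho>\nu\theta$ and $|u_0|_{C_\theta}$ has a high enough moment. It is a
special case of Theorem~\ref{thm:main}. Indeed $C_\theta$ embeds
continuously in $C_\rho$, so the solution in $C_\theta$ is also the
solution in $C_\rho$.

\subsection{Methodology}
The proof has three ingredients.
\begin{enumerate}
\item \emph{One comparison lemma.}
The classical first-contact argument applies directly to mild solutions
(Lemma~\ref{lem:comp}). With one barrier, it shows that the solution
depends in a Lipschitz way on the stochastic convolution. With another, it
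bounds the solution independently of $u_0$. The solution map and the
moving centers of the weights are ideas of Salins \cite{S}. The second
bound is a weighted variant of the estimate on the remainder in
\cite[Section~4.2]{MW}.

\item \emph{One Gronwall inequality.}
We measure random fields by their weighted pointwise moments, a simplified
form of the weighted-center norm of \cite{AT}. A single inequality then
gives existence, uniqueness and continuity in $u_0$.

\item \emph{One compact operator.}
We write the stochastic convolution as a fractional heat potential, by the
factorization method of \cite{DKZ}. Using the compactness of such
potentials for tightness is a known device \cite{GG,DPZ,TZ}. Here that
compactness follows from the continuity of translations in a Lebesgue
space, and it also solves the deterministic equation. An average in time
turns the rest of $u(T)$ into a heat potential too. Thus no increment of a
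random field has to be estimated.
\end{enumerate}
No result of \cite{AT}, \cite{S} or \cite{MW} is used. Besides elementary
analysis and measure theory, we need the two facts on stochastic integrals
stated in Section~\ref{sec:noise}, Prokhorov's theorem and Schauder's fixed
point theorem.

\subsection{General notation}
We set $\jb x=(1+|x|^2)^{1/2}$ and write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$. The heat kernel is $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$.
We put $H_t\phi=G(t,\cdot)*\phi$ and $H_0\phi=\phi$, and $H\phi$ denotes
the function $(t,x)\mapsto H_t\phi(x)$. Estimates are made on an arbitrary
interval $[0,T]$. Constants $C$ may depend on $T$, $d$, the exponents, the
coefficients and the covariance of the noise. They never depend on the
initial condition or on the point $(t,x)$.

\subsection{Outline of the paper}
Section~\ref{sec:setting} constructs the solution and its semigroup.
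Section~\ref{sec:bounds} proves the bound which is uniform in $u_0$, and
Section~\ref{sec:inv} deduces Theorem~\ref{thm:main}. Two linear estimates
are proved in Appendix~\ref{app}.

\section{Setting and well-posedness}\label{sec:setting}

\subsection{Function spaces}
For $\theta>0$, the space $C_\theta$ is a separable Banach space for the
norm $|\phi|_\theta=\sup_x\jb x^{-\theta}|\phi(x)|$, which is equivalent to
the norm used in \cite{AT}. Let $\cC_\theta=C([0,T];C_\theta)$. It consists
of the continuous functions $z$ on $[0,T]\times\R^d$ with
$\sup_t|z(t,x)|=o(\jb x^\theta)$. The Borel $\sigma$-fields of both spaces
are generated by the point evaluations. We also use the space $L^p_\theta$
with norm
\[
\|g\|_{L^p_\theta}
=\Big(\int_0^T\!\!\int_{\R^d}|g(s,y)|^p\jb y^{-\theta p}\,dy\,ds\Big)^{1/p}.
\]
Weights are moved by Peetre's inequality
\begin{equation}\label{eq:peetre}
\jb y^\theta\le 2^{\theta/2}\jb x^\theta\jb{x-y}^\theta .
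\end{equation}
It gives $|H_t\phi|_\theta\le C|\phi|_\theta$ for $t\le T$. Moreover
$H\phi\in\cC_\theta$ when $\phi\in C_\theta$. Indeed $H\phi$ is continuous
by dominated convergence, and it is $o(\jb x^\theta)$ because
$|\phi(y)|\le\eps\jb y^\theta+C_\eps$ for each $\eps>0$.

\subsection{Noise model}\label{sec:noise}
Let $(\Omega,\cF,(\cF_t),\mathbf P)$ satisfy the usual conditions.

\begin{assumption}\label{as:noise}
The noise $\dot W$ is centered, Gaussian and adapted, and its increments
after time $s$ are independent of $\cF_s$. Its covariance is
$\delta(t-s)\ell(x-y)$, where $\ell\ge0$ is the density of a positive
definite tempered measure. For some $\eta\in(0,1)$, the Fourier transform
$\hat\Lambda$ of this measure satisfies
\begin{equation}\label{eq:dalang}
\int_{\R^d}\frac{\hat\Lambda(d\xi)}{1+|\xi|^{2(1-\eta)}}<\infty .
\end{equation}
\end{assumption}

Stochastic integrals are those of Walsh \cite{W,D}. For a predictable
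field $g$ and $p\ge2$, set
\[
Q_p(g)=\int_0^T\!\!\iint\|g(r,z)\|_p\,\ell(z-z')\,\|g(r,z')\|_p\,dz\,dz'\,dr .
\]
The Burkholder--Davis--Gundy inequality, followed by those of Minkowski
and Cauchy--Schwarz, gives
\begin{equation}\label{eq:bdg}
\Big\|\int_0^T\!\!\int g\,dW\Big\|_p^2\le C\,Q_p(g).
\end{equation}
We use the stochastic Fubini theorem \cite[Theorem~2.6]{W} in the following
form. Let $n$ be a finite measure, and let $(g_\lambda)$ be a jointly
measurable family of predictable fields with
$\sup_\lambda Q_2(g_\lambda)<\infty$. Then $\iint g_\lambda\,dW$ has a
version which is measurable in $(\lambda,\omega)$, and integration against
$n(d\lambda)$ commutes almost surely with the stochastic integral.

\subsection{Mild solutions and standing assumptions}

\begin{assumption}\label{as:coef}
The function $\sigma$ is bounded and Lipschitz. The function $f$ is
continuous, and there are constants $\kappa\ge0$, $K,c>0$, $q\ge1$ and
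$\nu>1$ such that
\begin{gather}
f(r)-f(r')\le\kappa(r-r')\quad\text{for }r>r',
\qquad |f(r)|\le K(1+|r|^q),\label{eq:f}\\
\operatorname{sign}(r)f(r)\le K-c|r|^\nu .\label{eq:diss}
\end{gather}
\end{assumption}

In \cite{AT} one has $q=\nu$, and \eqref{eq:diss} follows from the
dissipativity condition of that paper at the base point $0$. We do not use
\eqref{eq:diss} before Section~\ref{sec:bounds}. From now on we fix
$\rho>0$ and
\begin{equation}\label{eq:exp}
k=q\rho+2,\qquad \alpha=\frac\eta4,\qquad
p>\max\Big\{\frac{2(d+2)}\eta,\frac{2d}\rho\Big\}.
\end{equation}
Any $p$ in this range is allowed. Note that $p>d+2$ and $\alpha p>1+d/2$.

For $\beta\in\{\alpha,1\}$, a function $g$ and a bounded predictable field
$h$, define
\begin{align*}
J_\beta g(t,x)&=\int_0^t\!\!\int(t-s)^{\beta-1}G(t-s,x-y)\,g(s,y)\,dy\,ds,\\
Z^h(t,x)&=\int_0^t\!\!\int G(t-s,x-y)\,h(s,y)\,W(ds,dy).
\end{align*}
A \emph{mild solution} is an adapted field $u$ with paths in
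$C([0,\infty);C_\rho)$ such that, almost surely at each point $(t,x)$,
\begin{equation}\label{eq:mild}
u=Hu_0+J_1f(u)+Z^{\sigma(u)} .
\end{equation}

\subsection{Existence and uniqueness}
For a random field $h$ and $\theta\ge0$, put
\[
N^\theta_t(h)=\sup_{s\le t}\,\sup_{y\in\R^d}\,\jb y^{-\theta}\|h(s,y)\|_p,
\qquad N_t=N^\rho_t .
\]

\begin{theorem}\label{thm:wp}
For every $\cF_0$-measurable $u_0$ with values in $C_\rho$, there is a
unique mild solution $u=u(\cdot\,;u_0)$. Two solutions satisfy
\begin{equation}\label{eq:stab}
N_T(u-u')^p\le C\,\E\big[|u_0-u_0'|_\rho^p\big].
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofwp}. The estimates leading to it are
expressed through the maximal function
\[
z^*(t,x)=\sup_{s\le t}\,\sup_{y\in\R^d}\frac{|z(s,y)|}{\jb{y-x}^k}.
\]
Since $k\ge\rho$, inequality \eqref{eq:peetre} and the bound
$|z|\le\eps\jb y^\rho+C_\eps$ show that, for $z\in\cC_\rho$,
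\begin{equation}\label{eq:star}
z^*(t,x)\le C\jb x^\rho\sup_{s\le t}|z(s)|_\rho
\qquad\text{and}\qquad z^*(T,x)=o(\jb x^\rho).
\end{equation}

\subsubsection{Heat potentials and the stochastic convolution}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:J}
Let $\beta\in\{\alpha,1\}$ and $0<\theta<\theta'$. Then $J_\beta$ is a
compact operator from $L^p_\theta$ to $\cC_{\theta'}$, and
\begin{equation}\label{eq:J}
|J_\beta g(t,x)|^p\le
C\jb x^{\theta p}\int_0^t\!\!\int|g(s,y)|^p\jb y^{-\theta p}\,dy\,ds .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Z}
Let $h$ be bounded and predictable. Then $Z^h$ has a version with paths in
$\cC_\rho$, of the form $J_\alpha Y$ for a measurable field $Y$. For
$\theta\in\{0,\rho\}$,
\begin{gather}
\|Y(s,y)\|_p\le C\jb y^\theta N^\theta_s(h),\label{eq:Y}\\
\E\big[(Z^h)^*(t,x)^p\big]
\le C\jb x^{\theta p}\int_0^tN^\theta_s(h)^p\,ds.\label{eq:Z}
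\end{gather}
\end{lemma}

We always use this version, so that \eqref{eq:mild} holds almost surely at
all points simultaneously.

\subsubsection{A comparison lemma}
Let $g$ be continuous on $[0,T]\times\R^d$, with polynomial growth in
space uniformly in time. If $v=H\phi+J_1g$, the semigroup property gives
\begin{equation}\label{eq:duh}
v(t)=H_{t-s}v(s)+\int_s^tH_{t-r}g(r)\,dr,\qquad 0\le s\le t\le T.
\end{equation}
Write $L=\partial_t-\frac12\Delta$. Given a center $x$, we set
$m(y)=\jb{y-x}^k$. A direct computation shows that
$\frac12\Delta m\le Bm$, where $B=k(k+d)$.

\begin{lemma}\label{lem:comp}
Let $v=H\phi+J_1g$ be as above, with $v\in\cC_k$. Let
$\psi(t,y)=a(t)+b(t)m(y)$, where $a,b\in C^1((0,T])$, $a\ge0$ and
$\inf b>0$. Assume that $v<\psi$ on $(0,t_0]\times\R^d$ for some $t_0>0$,
and that $g<L\psi$ at every point where $v=\psi$. Then $v<\psi$ on
$(0,T]\times\R^d$.
\end{lemma}

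\begin{proof}
The set $\{v\ge\psi\}$ is a compact subset of $[t_0,T]\times\R^d$, because
$v=o(m)$ at infinity. Suppose it is not empty, and take a point $(t,y)$ in
it with $t$ minimal. Then $v<\psi$ before time $t$, and $v(t,y)=\psi(t,y)$.
By \eqref{eq:duh}, for small $\eps>0$,
\[
\int_{t-\eps}^t\big(H_{t-r}g(r)\big)(y)\,dr
=v(t,y)-\big(H_\eps v(t-\eps)\big)(y)
\ge\psi(t,y)-\big(H_\eps\psi(t-\eps)\big)(y).
\]
Divide by $\eps$ and let $\eps\to0$. This gives $g(t,y)\ge L\psi(t,y)$, a
contradiction.
\end{proof}

Our first barrier handles the one-sided Lipschitz condition.

\begin{lemma}\label{lem:lip}
Let $w,\zeta\in\cC_k$ satisfy $w=\zeta+J_1g$, with $g$ continuous and of
polynomial growth. If $wg\le\kappa w^2$, then $|w(t,x)|\le C\zeta^*(t,x)$
for all $(t,x)$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Fix $t>0$, a center $x$ and
$\delta>\zeta^*(t,x)$, and work on $[0,t]$, where $|\zeta|<\delta m$. We
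compare $v=w-\zeta$ with
\[
\psi(s,y)=\delta e^{\lambda s}m(y),\qquad\lambda=B+2\kappa+1 .
\]
Since $v\in\cC_k$ and $v(0)=0$, we have $v<\psi$ for small times. At a
point where $v=\psi$ we have $0<w<2\psi$, hence
\[
g\le\kappa w\le2\kappa\psi<(\lambda-B)\psi\le L\psi .
\]
Lemma~\ref{lem:comp} gives $v<\psi$, and likewise $-v<\psi$. As $m(x)=1$,
we get $|w(t,x)|\le(1+e^{\lambda T})\delta$.
\end{proof}

\subsubsection{The mapping $\cM$}

\begin{proposition}\label{prop:M}
For each $z\in\cC_\rho$, the equation $u=z+J_1f(u)$ has a unique solution
$u=\cM(z)$ in $\cC_\rho$. Moreover,
\begin{equation}\label{eq:M}
|\cM(z)(t,x)-\cM(z')(t,x)|\le C\,(z-z')^*(t,x).
\end{equation}
\end{proposition}

\begin{proof}
For two solutions $u,u'$ with data $z,z'$, apply Lemma~\ref{lem:lip} to
$w=u-u'$ and $g=f(u)-f(u')$. This proves \eqref{eq:M} and uniqueness.

For existence, fix $R>0$, and let $\chi u(t,y)$ be the point of
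$[-R\jb y^\rho,R\jb y^\rho]$ closest to $u(t,y)$. Then
$|f(\chi u)|\le C_R\jb y^{q\rho}$. As $p>d$, the map $u\mapsto f(\chi u)$
from $\cC_k$ to $L^p_{q\rho+1}$ has bounded range, and it is continuous by
dominated convergence. By Lemma~\ref{lem:J}, the map
$u\mapsto z+J_1f(\chi u)$ is therefore continuous from the Banach space
$\cC_k$ into a compact subset of it. By Schauder's theorem, such a map has
a fixed point $u$.

Write $u=\zeta+J_1g$, with $\zeta=z+tf(0)$ and $g=f(\chi u)-f(0)$. Since
$\chi u$ lies between $0$ and $u$, we have $ug\le\kappa u^2$.
Lemma~\ref{lem:lip} gives $|u|\le C\zeta^*$, with $C$ independent of $R$.
By \eqref{eq:star}, it follows that $u\in\cC_\rho$, and that $\chi u=u$ if
$R$ was chosen large enough.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:wp}}\label{sec:proofwp}
By uniqueness, solutions on different intervals $[0,T]$ will be
consistent, so we may fix $T$.

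\step{Step 1: The basic inequality.}
For a bounded predictable $h$, set $U(u_0,h)=\cM(Hu_0+Z^h)$. By
\eqref{eq:M} and \eqref{eq:star}, its value at $(t,x)$ is a continuous
function of the restriction of $Hu_0+Z^h$ to $[0,t]$. So $U(u_0,h)$ is
adapted and continuous, hence predictable. Equation \eqref{eq:mild} says
exactly that $u=U(u_0,\sigma(u))$. Combining \eqref{eq:M}, \eqref{eq:star}
and \eqref{eq:Z} with $\theta=\rho$, we get
\begin{equation}\label{eq:key}
N_t\big(U(u_0,h)-U(u_0',h')\big)^p
\le C\,\E\big[|u_0-u_0'|_\rho^p\big]+C\int_0^tN_s(h-h')^p\,ds .
\end{equation}

\step{Step 2: Stability and uniqueness.}
Let $u,u'$ be solutions with $\E[|u_0-u_0'|_\rho^p]<\infty$, and take
$h=\sigma(u)$, $h'=\sigma(u')$ in \eqref{eq:key}. As $\sigma$ is bounded,
$N_T(u-u')$ is finite. As $\sigma$ is Lipschitz,
$N_s(h-h')\le CN_s(u-u')$. Gronwall's lemma now gives \eqref{eq:stab}, and
in particular uniqueness.

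\step{Step 3: Existence.}
Set $h_0=0$ and $h_{n+1}=\sigma(U(u_0,h_n))$. Iterating \eqref{eq:key}
gives
\[
N_T(h_{n+1}-h_n)^p\le\frac{(CT)^n}{n!}\sup|\sigma|^p ,
\]
so $\sum_nN_T(h_{n+1}-h_n)<\infty$. The field $h=\limsup_nh_n$ is thus
bounded and predictable, and $N_T(h_n-h)\to0$. Let $u=U(u_0,h)$. By
\eqref{eq:key} again, $N_T(\sigma(u)-h_{n+1})\to0$, whence
$N_T(\sigma(u)-h)=0$. Therefore $Z^{\sigma(u)}=Z^h$, and $u$ is a
solution.\qed

\subsection{Markov property and transition semigroup}
For $\phi\in C_\rho$ and a bounded Borel function $F$ on $C_\rho$, set
$\cP_tF(\phi)=\E[F(u(t;\phi))]$. Let $\cT$ be the class of functions
$F(\phi)=\Phi(\phi(x_1),\dots,\phi(x_n))$ with $\Phi$ bounded and
Lipschitz. It is stable under products and generates the Borel
$\sigma$-field, so it determines probability measures on $C_\rho$. For
$F\in\cT$, \eqref{eq:stab} gives
\begin{equation}\label{eq:cyl}
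\E\big|F(u(t;u_0))-F(u(t;u_0'))\big|
\le C_F\,\big\|\,|u_0-u_0'|_\rho\big\|_p .
\end{equation}
In particular $\cP_tF$ is Lipschitz on $C_\rho$ for $F\in\cT$. By the
monotone class theorem, $\cP_tF$ is Borel for every bounded Borel $F$.

\begin{lemma}\label{lem:markov}
For every solution $u$, every bounded Borel $F$ and all $s,t\ge0$,
\begin{equation}\label{eq:markov}
\E[F(u(s+t))\mid\cF_s]=\cP_tF(u(s)).
\end{equation}
In particular $\cP_{s+t}=\cP_s\cP_t$.
\end{lemma}

\begin{proof}
For a deterministic datum $\phi$, the iteration of Step~3 involves only
deterministic maps and stochastic integrals, and the latter are limits of
elementary integrals. So $u(\cdot\,;\phi)$ is a measurable function of the
noise, the same on every filtered space. Hence it is independent of
$\cF_0$, and $\cP_t$ does not depend on the filtered space.

First let $s=0$. If $u_0=\sum_j\mathbf 1_{A_j}\phi_j$ for a countable
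partition $(A_j)$ in $\cF_0$, then
$\sum_j\mathbf 1_{A_j}u(\cdot\,;\phi_j)$ solves \eqref{eq:mild}. It equals
$u$ by uniqueness, and \eqref{eq:markov} follows by independence. Since
$C_\rho$ is separable, every $u_0$ is a uniform limit of such variables.
So \eqref{eq:cyl} extends \eqref{eq:markov} to all $u_0$ when $F\in\cT$,
and the monotone class theorem extends it to all $F$.

For general $s$, apply $H_t$ to \eqref{eq:mild} at time $s$, using the
stochastic Fubini theorem, and subtract the result from \eqref{eq:mild} at
time $s+t$. This shows that $u(s+\cdot)$ is the solution started from
$u(s)$, for the shifted noise and the filtration $(\cF_{s+t})_{t\ge0}$.
The case $s=0$ applies to it.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}

Our second barrier is infinite at time $0$, so it does not see the initial
condition. This is the only place where \eqref{eq:diss} is invoked. Let
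$\gamma=1/(\nu-1)$.

\begin{proposition}\label{prop:down}
There is a constant $A$ such that, for all $\phi\in C_\rho$ and
$z\in\cC_\rho$, the function $u=\cM(H\phi+z)$ satisfies
\begin{equation}\label{eq:down}
|u(t,x)-z(t,x)|\le At^{-\gamma}+1+2z^*(T,x),\qquad 0<t\le T,\ x\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Choose $A>0$ with $c\,2^{-\nu}A^{\nu-1}>\gamma+(K+B)T$, and fix the center
$x$. We compare $v=u-z=H\phi+J_1f(u)$ with
\[
\psi(t,y)=At^{-\gamma}+b\,m(y),\qquad b=1+2z^*(T,x).
\]
Observe that $\psi\ge1$, $\psi\ge2|z|$ and $\psi^{\nu-1}\ge A^{\nu-1}/t$.
Since $v-bm$ is bounded above, we have $v<\psi$ for small times. At a
point where $v=\psi$ we have $u\ge\psi/2$, so that \eqref{eq:diss} gives
\[
f(u)\le K-c\,2^{-\nu}\psi^\nu
\le\Big(K-\frac{c\,2^{-\nu}A^{\nu-1}}t\Big)\psi
<-\Big(\frac\gamma t+B\Big)\psi\le L\psi .
\]
Lemma~\ref{lem:comp} gives $v<\psi$. The same argument applies to $-v$.
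Evaluating at $y=x$ proves \eqref{eq:down}.
\end{proof}

Now let $u$ be any mild solution and $Z=Z^{\sigma(u)}$. We use
\eqref{eq:Z} with $\theta=0$ and with $pq$ in place of $p$. As $\sigma$ is
bounded, $\sup_x\|Z^*(T,x)\|_{pq}\le C$. Since $|Z(t,x)|\le Z^*(T,x)$,
Proposition~\ref{prop:down} and \eqref{eq:f} yield
\begin{equation}\label{eq:mom}
\sup_{T/2\le t\le T}\ \sup_{x\in\R^d}
\Big(\|u(t,x)-Z(t,x)\|_p+\|f(u(t,x))\|_p\Big)\le C,
\end{equation}
where $C$ does not depend on $u_0$.

\section{Existence of an invariant measure}\label{sec:inv}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
For each $T>0$, the laws of $u(T;\phi)$, $\phi\in C_\rho$, form a tight
family on $C_\rho$.
\end{proposition}

\begin{proof}
Write $Z=Z^{\sigma(u)}=J_\alpha Y$ as in Lemma~\ref{lem:Z}, and let
$v=u-Z$. By \eqref{eq:duh},
\[
v(T)=H_{T-s}v(s)+\int_s^TH_{T-r}f(u(r))\,dr .
\]
Averaging this identity over $s\in[T/2,T]$, we obtain
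\begin{equation}\label{eq:rep}
u(T)=J_\alpha Y(T)+J_1g(T),
\end{equation}
where
\[
g(s)=\frac2T\,\mathbf 1_{[T/2,T]}(s)\Big(v(s)+\big(s-\tfrac T2\big)f(u(s))\Big).
\]
By \eqref{eq:Y} with $\theta=0$ and by \eqref{eq:mom}, the $p$-th moments
of $Y(s,y)$ and $g(s,y)$ are bounded uniformly in $s$, $y$ and $\phi$.
Since $\rho p/2>d$, it follows that
\[
\E\Big[\|Y\|^p_{L^p_{\rho/2}}+\|g\|^p_{L^p_{\rho/2}}\Big]\le C .
\]
Let $\mathcal K_R$ be the closure in $C_\rho$ of the set of functions
$J_\alpha g_1(T)+J_1g_2(T)$, where $g_1,g_2$ have norm at most $R$ in
$L^p_{\rho/2}$. This set is compact by Lemma~\ref{lem:J}. By
\eqref{eq:rep} and Markov's inequality,
$\mathbf P(u(T;\phi)\notin\mathcal K_R)\le CR^{-p}$ for every $\phi$.
\end{proof}

\subsection{Feller property and invariance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three items in order.

\step{Item (i).}
By Theorem~\ref{thm:wp} and Lemma~\ref{lem:markov}, only the Feller
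property remains. Let $t>0$ and $\phi_n\to\phi$ in $C_\rho$. The laws of
$u(t;\phi_n)$ are tight by Proposition~\ref{prop:tight}. By
\eqref{eq:cyl}, each of their weak limits agrees on $\cT$ with the law of
$u(t;\phi)$, and so equals that law. Hence
$\cP_tF(\phi_n)\to\cP_tF(\phi)$ for every bounded continuous $F$.

\step{Item (ii).}
For $t\ge1$, \eqref{eq:markov} shows that $\mu_t$ is a mixture of the laws
of $u(1;\phi)$, $\phi\in C_\rho$. So $(\mu_t)_{t\ge1}$ is tight by
Proposition~\ref{prop:tight}. Next, the law of $u|_{[0,1]}$ is tight on the
Polish space $C([0,1];C_\rho)$, and the values taken by a compact set of
paths form a compact subset of $C_\rho$. So $(\mu_t)_{t\le1}$ is tight as
well. The averages $\bar\mu_T$ are well defined because $t\mapsto\mu_t$ is
weakly continuous, and they inherit the tightness.

\step{Item (iii).}
By Prokhorov's theorem, $\bar\mu_T$ has weak limits along sequences
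$T_n\to\infty$. Let $\mu$ be one of them, let $s\ge0$, and let $F$ be
bounded and continuous. By \eqref{eq:markov},
$\mu_t(\cP_sF)=\mu_{t+s}(F)$, so that
\[
\big|\bar\mu_T(\cP_sF)-\bar\mu_T(F)\big|
=\frac1T\Big|\int_T^{T+s}\mu_t(F)\,dt-\int_0^s\mu_t(F)\,dt\Big|
\le\frac{2s}T\sup|F| .
\]
Since $\cP_sF$ is bounded and continuous, we may let $T=T_n\to\infty$.
This gives $\mu(\cP_sF)=\mu(F)$, so $\mu$ is invariant.
\end{proof}

\begin{remark}
The moment bound of \cite{AT} on the limit measures also follows. Given
$\eps>0$, take $p>d/\eps$ in \eqref{eq:exp}, and apply \eqref{eq:J} with
$\theta=\eps$ to \eqref{eq:rep}. Then
$\sup_\phi\E[|u(1;\phi)|_\eps^p]<\infty$. Hence every invariant probability
measure $\mu$ satisfies $\int|\phi|_\eps^p\,\mu(d\phi)<\infty$, for all
$\eps>0$ and $p\ge1$.
\end{remark}

\appendix

\section{Heat potentials and stochastic convolutions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
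Let $\Gamma(t,x)=t^{\beta-1}G(t,x)$ for $0<t\le T$, and $\Gamma=0$
otherwise. Then $J_\beta g$ is the space-time convolution of $\Gamma$ with
$g$. With $p'=p/(p-1)$, Gaussian scaling gives
\[
\iint\big(\jb x^\theta\,\Gamma(t,x)\big)^{p'}dx\,dt
\le C\int_0^Tt^{(\beta-1)p'-\frac d2(p'-1)}\,dt<\infty,
\]
where the integral converges because $\beta p>1+d/2$. H\"older's
inequality and \eqref{eq:peetre} now give \eqref{eq:J}.

Translations act continuously on $L^{p'}(\R^{1+d},\jb x^{\theta p'}dx\,dt)$.
Indeed they are locally uniformly bounded by \eqref{eq:peetre}, and
continuous functions with compact support are dense. Thus
$(t,x)\mapsto\Gamma(t-\cdot,x-\cdot)$ is continuous with values in that
space. By H\"older's inequality, the functions $J_\beta g$ with
$\|g\|_{L^p_\theta}\le1$ are therefore equicontinuous at every point. They
are also bounded by $C\jb x^\theta=o(\jb x^{\theta'})$. By the
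Arzel\`a--Ascoli theorem, they form a relatively compact subset of
$\cC_{\theta'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Define
\[
Y(s,y)=\frac{\sin\pi\alpha}\pi\int_0^s\!\!\int
(s-r)^{-\alpha}G(s-r,y-z)\,h(r,z)\,W(dr,dz).
\]

\step{Step 1: The moments of $Y$.}
For $0<\tau\le T$ we have $\jb z^\theta G(\tau,z)\le CG(2\tau,z)$. With
\eqref{eq:peetre}, this gives, for $r\le s$,
\[
G(\tau,y-z)\,\|h(r,z)\|_p\le C\jb y^\theta N^\theta_s(h)\,G(2\tau,y-z).
\]
Moreover $e^{-2\tau|\xi|^2}(1+|\xi|^{2(1-\eta)})\le C\tau^{\eta-1}$, so
that \eqref{eq:dalang} yields
\[
\iint G(2\tau,y-z)\,\ell(z-z')\,G(2\tau,y-z')\,dz\,dz'
=C\int e^{-2\tau|\xi|^2}\hat\Lambda(d\xi)\le C\tau^{\eta-1}.
\]
The functional $Q_p$ of the integrand defining $Y(s,y)$ is therefore at
most
\[
C\jb y^{2\theta}N^\theta_s(h)^2\int_0^T\tau^{\eta-1-2\alpha}\,d\tau .
\]
The integral is finite since $2\alpha<\eta$, and \eqref{eq:bdg} proves
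\eqref{eq:Y}.

\step{Step 2: Factorization.}
For $\theta=0$ the last bound is uniform in $(s,y)$. So we may take $Y$
jointly measurable, and apply the stochastic Fubini theorem with the finite
measure $(t-s)^{\alpha-1}G(t-s,x-y)\,dy\,ds$ on $(0,t)\times\R^d$. The
semigroup property and the identity
\[
\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}\,ds=\frac\pi{\sin\pi\alpha}
\]
show that $Z^h(t,x)=J_\alpha Y(t,x)$ almost surely, for each $(t,x)$.
Since $\rho p/2>d$, \eqref{eq:Y} with $\theta=0$ shows that
$Y\in L^p_{\rho/2}$ almost surely. Hence $J_\alpha Y\in\cC_\rho$ by
Lemma~\ref{lem:J}.

\step{Step 3: The maximal function.}
Apply \eqref{eq:J} with the weight exponent $k$, after translating the
origin to $x$. This gives
\[
(Z^h)^*(t,x)^p\le C\int_0^t\!\!\int|Y(s,y)|^p\jb{y-x}^{-kp}\,dy\,ds .
\]
Take expectations, and use \eqref{eq:Y} and \eqref{eq:peetre}. Since
$(k-\theta)p>d$, the integral in $y$ converges and \eqref{eq:Z} follows.
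\end{proof}

\end{document}
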